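\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mJ}{\mathbb{J}}
\newcommand{\qs}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\ot}{\otimes}
\newcommand{\uq}{\mathrm{u}_q(\mathfrak{sl}_{r,\mJ})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
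\newtheorem{remark}[theorem]{Remark}

\title[Ribbon structures on braided Drinfeld doubles]{Ribbon structures on braided Drinfeld doubles and non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the ribbon structures on the category of Yetter--Drinfeld modules over any Hopf algebra in any braided tensor category. The base category may be degenerate, non-semisimple, or infinite. For finite-dimensional Nichols algebras of diagonal type, this decides for every realization over a finite abelian group whether the braided Drinfeld double is ribbon or modular. Modular realizations always exist, and we determine their smallest order. The quantum groups of Laugwitz and Sanmarco, attached to $\mathfrak{sl}(m|n)$ and a root of unity of even order $N$, turn out to have a unique ribbon structure for every choice of odd simple roots. They are modular exactly when $\gcd(m-n,N)=1$. This corrects and extends the classification given by those authors. We also treat odd orders, quotients of the Cartan part, and the types Super B and Super D.
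\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A modular category is a finite ribbon category with non-degenerate braiding. Many non-semisimple examples are categories $\cY={}^B_B\mathsf{YD}(\cA)$ of Yetter--Drinfeld modules over a Hopf algebra $B$ in a braided category $\cA$. These include the module categories of small quantum groups and, more generally, of braided Drinfeld doubles. Shimizu proved that $\cY$ is non-degenerate precisely when $\cA$ is \cite{Shi1}. What remains is to understand the ribbon structures.

When $\cA$ is the category of vector spaces, these were classified by Kauffman--Radford \cite{KR}. Their theorem was applied to bosonizations by Burciu \cite{Bur} and extended to centers of finite tensor categories by Shimizu \cite{Shi2}. Laugwitz--Walton \cite{LW} deduced a sufficient condition for modularity of relative centers over a non-degenerate base. Modular versions of small quantum groups of Cartan type at even roots of unity appear in \cite{CGR,GLO,Neg}, and ribbon structures for unrolled quantum $\mathfrak{sl}(m|n)$ in \cite{AGP}.

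The closest work is that of Laugwitz--Sanmarco \cite{LS}. They study the doubles $\uq$ of Nichols algebras of type Super A, where $q$ has even order $N>2$, the Cartan part is $\mZ_N^r$, and $\mJ\subseteq\mI=\{1,\dots,r\}$ is the set of odd simple roots. Their main result \cite[Theorem 5.8]{LS} states that the module category is ribbon if and only if it is modular, if and only if $r$ is even and $\mJ=\mI$. We solve the classification problem for arbitrary $B$ and $\cA$. Our answer confirms their modular categories and the uniqueness of the ribbon structures, but it shows that their condition is not necessary.

\subsection{Statement of results}

Let $I$ be the invertible object of integrals of $B$, and let $g_B$ and $\alpha_B$ be the distinguished grouplike element and character. The monodromy with $I$ is denoted by $\omega$. For a twist $\theta$, define $\theta^\vee$ by $(\theta^\vee_V)^*=\theta_{V^*}$.

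\begin{introthm}[Theorem \ref{thm:ribbon}]
Let $B$ be a Hopf algebra in a braided tensor category $\cA$. The ribbon structures on ${}^B_B\mathsf{YD}(\cA)$ are in bijection with the triples consisting of a twist $\theta$ on $\cA$, a grouplike element $a$ and a character $\zeta$ of $B$ such that
\[
S^2=\theta_B\,\ad_a\,\ad_\zeta,\qquad a^2=g_B^{-1},\qquad \zeta^2=\alpha_B^{-1},\qquad \theta=\omega\,\theta^\vee .
\]
\end{introthm}

If $B$ is the Nichols algebra of an object $X$ which generates $\cA$, then only the condition $\theta_X=\id$ survives, and the ribbon structure is unique (Corollary \ref{cor:graded}).

Now let $\BB_\qs$ be a finite-dimensional Nichols algebra of diagonal type and rank $r$, in characteristic zero. Theorem \ref{thm:diagonal} lists the ribbon structures for all its realizations over finite abelian groups with a quadratic form. Let $Q$ be the quadratic form of $\qs$ on $\mZ^r$, let $R$ be the radical of its bilinear form, and let $\rho$ be the character of $\mZ^r$ with $\rho(\alpha_i)=q_{ii}$. Both $Q$ and $\rho$ restrict to sign characters of $R$. Let $\nu\in\{1,2,4\}$ be the order of the image of $(Q,\rho)\colon R\to\{\pm1\}^2$.

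\begin{introthm}[Theorem \ref{thm:smallest}]
The smallest order of a realization of $\BB_\qs$ with modular double is $\nu^2[\mZ^r:R]$. Moreover, some realization with modular double is defined by a bicharacter, so that the double is a Hopf algebra.
\end{introthm}

In type Super A, the set $\mJ$ determines a Lie superalgebra $\mathfrak{sl}(m|n)$ with $m+n=r+1$. We write $v_2$ for the $2$-adic valuation, with $v_2(0)=\infty$.

\begin{introthm}[Theorem \ref{thm:superA}]
Let $N=\ord q>2$ and $e=\gcd(m-n,N)$.
\begin{enumerate}
\item For even $N$, the category of $\uq$-modules has exactly one ribbon structure, for all $r$ and $\mJ$. It is modular if and only if $e=1$.
\item A modular realization generated by the simple roots exists if and only if $N$ is even and one of the following holds:
\begin{enumerate}
\item $m-n$ is odd;
\item $m$ and $n$ are even and $v_2(m-n)>v_2(N)$;
\item $m$ and $n$ are odd and $v_2(m-n)=v_2(N)$.
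\end{enumerate}
It is then unique and has order $N^r/e$. In all other cases, the smallest modular realization has order $4N^r/e$.
\end{enumerate}
\end{introthm}

The modular categories of \cite{LS} have $m-n=1$. Cases (b) and (c) settle the question about quotients in odd rank left open in \cite[Remark 4.7]{LS}. We also compute $\nu$ in types Super B and Super D. For the remaining diagrams, $\nu$ is obtained by a finite computation which we do not tabulate.

\subsection{Summary}

Section \ref{sec:back} fixes conventions and provides the test objects used in Section \ref{sec:class}, where the general classification is proved. Section \ref{sec:Nichols} specializes it to Nichols algebras. Section \ref{sec:super} treats the super types and locates the discrepancy with \cite{LS}.

\section{Twists and Yetter--Drinfeld modules}\label{sec:back}

The field $\Bbbk$ is algebraically closed, and $\cA$ is a braided tensor category over $\Bbbk$ in the sense of \cite{EGNO}, which we take to be strict. We write $c$ for its braiding and $c^2_{V,W}=c_{W,V}c_{V,W}$. Endomorphisms of invertible objects are identified with scalars.

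\subsection{Twists and ribbon structures}

A \emph{twist} is a natural automorphism $\theta$ of the identity functor with $\theta_{V\ot W}=(\theta_V\ot\theta_W)c^2_{V,W}$. The rule $(\theta_V^\vee)^*=\theta_{V^*}$ defines another twist, and $\theta$ is a \emph{ribbon structure} if $\theta^\vee=\theta$. Left and right duals are naturally isomorphic, so right duals yield the same $\theta^\vee$.

The Drinfeld isomorphism $u_V\colon V\to V^{**}$ is determined by $\ev_{V^*}(u_V\ot\id)=\ev_Vc_{V,V^*}$. By \cite[Sections 8.9--8.10]{EGNO}, it satisfies
\begin{equation}\label{eq:Drinfeld}
u_V\ot u_W=u_{V\ot W}\,c^2_{V,W}.
\end{equation}
Hence $\theta\mapsto u\theta$ identifies twists with pivotal structures.

\subsection{Hopf algebras and their integrals}

Let $(B,\mu,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra in $\cA$. Its antipode is invertible \cite{Tak}. A \emph{grouplike element} is a coalgebra morphism $a\colon\one\to B$, and a \emph{character} is an algebra morphism $\zeta\colon B\to\one$. Each kind forms a group. We write $\mathsf l_a$ and $\mathsf r_a$ for left and right multiplication by $a$, and use the Hopf algebra automorphisms
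\[
\ad_a=\mathsf l_a\mathsf r_a^{-1},\qquad \ad_\zeta=(\zeta\ot\id\ot\zeta^{-1})(\Delta\ot\id)\Delta .
\]

A \emph{left integral on} $B$ is a morphism $f\colon B\to V$ with $(\id\ot f)\Delta=\eta\ot f$. By \cite[Proposition 3.1]{BKLT}, there is a left integral $\lambda\colon B\to I$, with $I$ invertible, through which every left integral factors uniquely. Dually, there is a universal $\Lambda\colon I\to B$ with $\mu(\id\ot\Lambda)=\varepsilon\ot\Lambda$. By universality, the equations
\[
(\lambda\ot\id)\Delta=\lambda\ot g_B,\qquad \mu(\Lambda\ot\id)=\Lambda\ot\alpha_B
\]
define a grouplike element $g_B$ and a character $\alpha_B$. The equation $c^2_{I,V}=\id_I\ot\omega_V$ defines a monoidal automorphism $\omega$ of the identity functor.

\begin{lemma}\label{lem:integral}
Let $k$ be grouplike. Then $\lambda\,\ad_k\in\Bbbk^\times\lambda$. If $\lambda\,\mathsf r_k\in\Bbbk^\times\lambda$, then $k=\eta$.
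\end{lemma}

\begin{proof}
The morphism $\lambda\,\ad_k$ is a non-zero left integral, which gives the first claim. If $\lambda\mathsf r_k=t\lambda$ with $t\neq0$, then
$t\,\eta\ot\lambda=(\id\ot\lambda)\Delta\mathsf r_k=(\mathsf r_k\ot\lambda\mathsf r_k)\Delta=t\,k\ot\lambda$.
\end{proof}

\subsection{Yetter--Drinfeld modules}

An object of $\cY={}^B_B\mathsf{YD}(\cA)$ is an object $M$ of $\cA$ with a left action $\mu_M$ and a left coaction $\delta_M$ such that
\begin{equation}\label{eq:YD}
\begin{aligned}
&(\mu\ot\mu_M)(\id\ot c_{B,B}\ot\id)(\Delta\ot\delta_M)\\
&\qquad=(\mu\ot\id)(\id\ot c_{M,B})(\delta_M\mu_M\ot\id)(\id\ot c_{B,M})(\Delta\ot\id).
\end{aligned}
\end{equation}
By \cite{Bes}, the category $\cY$ is rigid and braided, with braiding
\[
\Psi_{M,N}=(\mu_N\ot\id)(\id\ot c_{M,N})(\delta_M\ot\id).
\]
The forgetful functors to modules, to comodules, and $U\colon\cY\to\cA$ are strict monoidal, and we choose duals compatibly with them.

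The same formula for $\Psi$ identifies $\cY$ with the relative center \cite{Lau}. This is the category of $B$-modules $M$ with a half-braiding $\gamma_N\colon M\ot N\to N\ot M$ that equals $c_{M,N}$ for all trivial modules $N$. The coaction is recovered as $\gamma_B(\id\ot\eta)$.

\begin{theorem}[{\cite[Theorem 6.2]{Shi1}}]\label{thm:Shimizu}
If $\cA$ is finite, then $\cY$ is finite with $\FPdim\cY=\FPdim(\cA)\FPdim(B)^2$, and $\cY$ is non-degenerate if and only if $\cA$ is.
\end{theorem}

Reversing all arrows preserves the Hopf algebra axioms, the condition \eqref{eq:YD}, and the tensor product and braiding of $\cY$. It exchanges actions with coactions, grouplike elements with characters, and $g_B$ with $\alpha_B$. The word \emph{dually} refers to this symmetry.

A grouplike element $a$ and a character $\zeta$ define monoidal automorphisms $a_M=\mu_M(a\ot\id)$ and $\zeta_M=(\zeta\ot\id)\delta_M$ of $U$. In particular, $a_{M^*}=(a_M^{-1})^*$. For $z\in\{a,\zeta\}$ we have
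\begin{equation}\label{eq:conj}
z_M\mu_M=\mu_M(\ad_z\ot z_M),\qquad \delta_Mz_M=(\ad_z\ot z_M)\delta_M .
\end{equation}
For $z=a$, the first equation is associativity and the second is \eqref{eq:YD} precomposed with $a\ot\id$. The case $z=\zeta$ is dual. Since $\ad_\zeta a=a$, the maps $a_M$ and $\zeta_M$ commute.

Call a morphism $f\colon V\to M$ in $\cA$ \emph{coinvariant} if $\delta_Mf=\eta\ot f$. The following objects are the usual Verma modules and their duals.

\begin{lemma}\label{lem:free}
Let $V\in\cA$.
\begin{enumerate}
\item The free module $P(V)=B\ot V$ is an object of $\cY$ in such a way that $\eta\ot\id_V$ is coinvariant. For every coinvariant $f\colon V\to M$, the map $\mu_M(\id\ot f)\colon P(V)\to M$ is a morphism in $\cY$.
\item Dually, the cofree comodule $C(V)=B\ot V$ is an object of $\cY$ such that $\varepsilon\ot\id_V$ is a module map to the trivial module $V$.
\item We have $a_{C(V)}=\ad_a\ot\id_V$ and $(\id\ot\lambda)\delta_{P(\one)}=g_B^{-1}\ot\lambda$.
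\end{enumerate}
\end{lemma}

\begin{proof}
For a module $N$, the linear extension $B\ot(V\ot N)\to P(V)\ot N$ of $\eta\ot\id$ is invertible, since $B$ has an antipode. Thus there is a unique module map $\gamma_N\colon P(V)\ot N\to N\ot P(V)$ with
\[
\gamma_N(\eta\ot\id_V\ot\id_N)=(\id_N\ot\eta\ot\id_V)c_{V,N}.
\]
By uniqueness, $\gamma$ is natural, compatible with tensor products, and equal to $c_{P(V),N}$ for trivial $N$. So $P(V)\in\cY$, and taking $N=B$ shows that $\eta\ot\id_V$ is coinvariant. A coinvariant $f$ satisfies $\Psi_{M,N}(f\ot\id)=(\id\ot f)c_{V,N}$, so its linear extension commutes with the half-braidings. This proves (1), and (2) is dual.

Composing the second equation of \eqref{eq:conj} with $\id\ot\varepsilon\ot\id$ gives the formula for $a_{C(V)}$. Next, take $M=P(\one)$ and precompose \eqref{eq:YD} with $\id\ot\eta$. This gives $\Delta=(\mu\ot\id)(\id\ot c_{B,B})(\delta_M\ot\id)\Delta$, and convolving with $S$ yields
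\[
\delta_M=(\mu\ot\id)(\id\ot c_{B,B})(\Delta\ot S)\Delta .
\]
Hence $(\id\ot\lambda)\delta_M=c_{I,B}(\lambda\ot S)\Delta=g_B^{-1}\ot\lambda$.
\end{proof}

\section{Classification of ribbon structures}\label{sec:class}

We first determine all twists on $\cY$ and then compute the map $\Theta\mapsto\Theta^\vee$ on this set.

\subsection{Comparison of the Drinfeld isomorphisms}

The operator $\sigma_M=\mu_M(S\ot\id)\delta_M$ is Bespalov's square of the antipode \cite{Bes}. We derive the properties we need in our conventions.

\begin{lemma}\label{lem:sigma}
The maps $\sigma_M$ form a natural automorphism of $U$, and
\begin{gather}
\sigma_{M\ot N}\Psi^2_{M,N}=c^2_{M,N}(\sigma_M\ot\sigma_N),\label{eq:sigma1}\\
\sigma_M\mu_M=\mu_M(S^2\ot\sigma_M)c^2_{B,M},\qquad
\delta_M\sigma_M=c^2_{B,M}(S^2\ot\sigma_M)\delta_M.\label{eq:sigma2}
\end{gather}
\end{lemma}

\begin{proof}
By the antipode axiom, every module map $p\colon M\ot N\to\one$ satisfies
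\begin{equation}\label{eq:pairing}
p(\mu_M\ot\id)=p(\id\ot\mu_N)\big(c_{B,M}(S\ot\id)\ot\id\big).
\end{equation}
Put $E=\ev_Mc_{M,M^*}$. Applying \eqref{eq:pairing} to $\ev_M$ and using naturality of $c$ gives
\begin{equation}\label{eq:E}
\ev_M(\mu_{M^*}\ot\id)(\id\ot c_{M,M^*})=E\big(\mu_M(S\ot\id)\ot\id\big).
\end{equation}
Precomposing with $\delta_M\ot\id$, we find $\ev_M\Psi_{M,M^*}=E(\sigma_M\ot\id)$. This says that the Drinfeld isomorphism of $\cY$ is $u_M\sigma_M$. Thus $\sigma_M$ is invertible, and \eqref{eq:sigma1} follows by comparing \eqref{eq:Drinfeld} for $\cY$ and for $\cA$.

It also shows that $E(\sigma_M\ot\id)$ is a module map. By \eqref{eq:pairing}, naturality, and \eqref{eq:E},
\begin{align*}
E(\sigma_M\mu_M\ot\id)&=E(\id\ot\mu_{M^*})\big(c_{B,M}(S\ot\sigma_M)\ot\id\big)\\
&=\ev_M(\mu_{M^*}\ot\id)(\id\ot c_{M,M^*})\big(c^2_{B,M}(S\ot\sigma_M)\ot\id\big)\\
&=E\big(\mu_M(S^2\ot\sigma_M)c^2_{B,M}\ot\id\big).
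\end{align*}
The pairing $E$ is perfect, so the first equation of \eqref{eq:sigma2} holds. The second is dual.
\end{proof}

\subsection{Classification of twists}

Call a natural automorphism $\vartheta$ of $U$ \emph{balanced} if $\vartheta_{M\ot N}=(\vartheta_M\ot\vartheta_N)c^2_{M,N}$. Note that this uses the braiding of $\cA$.

\begin{lemma}\label{lem:balanced}
Every balanced automorphism has the form $\vartheta_M=\theta_Ma_M\zeta_M$ for a unique twist $\theta$ on $\cA$, grouplike element $a$, and character $\zeta$. Conversely, every such product is balanced.
\end{lemma}

\begin{proof}
The converse is clear. Given $\vartheta$, set $\phi_V=\vartheta_{P(V)}(\eta\ot\id_V)$. This is natural in $V$. By Lemma \ref{lem:free}(1) and naturality of $\vartheta$,
\begin{equation}\label{eq:phi}
\vartheta_Mf=\mu_M(\id\ot f)\phi_V\qquad\text{for all coinvariant }f\colon V\to M.
\end{equation}
Apply this to $f=\eta\ot\id_V\ot\eta\ot\id_W$ and $M=P(V)\ot P(W)$ to obtain
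\begin{equation}\label{eq:phi2}
(\phi_V\ot\phi_W)c^2_{V,W}=(\id\ot c_{B,V}\ot\id)(\Delta\ot\id)\phi_{V\ot W}.
\end{equation}
Define $\theta_V=(\varepsilon\ot\id)\phi_V$ and $a=\phi_\one$. Since $\vartheta_\one=\id$, equation \eqref{eq:phi} with $M=V=\one$ gives $\theta_\one=\varepsilon a=1$.

Applying $\varepsilon$ to both copies of $B$ in \eqref{eq:phi2} shows that $\theta$ satisfies the twist equation. It is invertible because $u\theta$ is a monoidal transformation of monoidal functors on a rigid category. For $V=\one$, equation \eqref{eq:phi2} reads $a\ot\phi_W=(\Delta\ot\id)\phi_W$. Hence $a$ is grouplike and $\phi_W=a\ot\theta_W$.

It follows that $\tau_M=a_M^{-1}\theta_M^{-1}\vartheta_M$ is a monoidal automorphism of $U$ with $\tau_Mf=f$ for all coinvariant $f$. Let $C=C(\one)$. The map $f=(S\ot\id)\delta_M\colon M\to C\ot M$ is coinvariant, by $\Delta S=c_{B,B}(S\ot S)\Delta$ and the antipode axiom. Composing $(\tau_C\ot\tau_M)f=f$ with $\varepsilon\ot\id$ gives
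\[
\tau_M^{-1}=(\xi\ot\id)\delta_M,\qquad\text{where }\xi=\varepsilon\tau_CS .
\]
The case $M=\one$ gives $\xi\eta=1$. Composing $\tau^{-1}_{C\ot C}=\tau_C^{-1}\ot\tau_C^{-1}$ with $\varepsilon\ot\varepsilon$ gives $\xi\mu=\xi\ot\xi$. So $\xi$ is a character, and $\tau_M=\zeta_M$ for $\zeta=\xi^{-1}$.

Finally, any such decomposition satisfies $\phi_V=a\ot\theta_V$ and $\zeta=\varepsilon\zeta_C$, which proves uniqueness.
\end{proof}

\begin{proposition}\label{prop:twists}
The formula $\Theta_M=\sigma_M^{-1}\theta_Ma_M\zeta_M$ is a bijection from the triples $(\theta,a,\zeta)$ satisfying $S^2=\theta_B\,\ad_a\,\ad_\zeta$ to the twists on $\cY$.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma1}, a natural automorphism $\Theta$ of $U$ is a twist on $\cY$ if and only if $\sigma\Theta$ is balanced and every $\Theta_M$ is a morphism in $\cY$. By Lemma \ref{lem:balanced}, the first condition means that $\Theta$ has the stated form for a unique triple.

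Put $T=S^{-2}\theta_B\,\ad_a\,\ad_\zeta$. Naturality of $\theta$ gives $\theta_M\mu_M=\mu_M(\theta_B\ot\theta_M)c^2_{B,M}$, and dually for $\delta_M$. Together with \eqref{eq:conj} and \eqref{eq:sigma2}, this yields
\[
\Theta_M\mu_M=\mu_M(T\ot\Theta_M),\qquad\delta_M\Theta_M=(T\ot\Theta_M)\delta_M .
\]
If $T=\id$, then $\Theta_M$ is a morphism in $\cY$. Conversely, linearity of $\Theta_{P(\one)}$ forces $T=\id$.
\end{proof}

Let $\Theta$ have the triple $(\theta,a,\zeta)$, and suppose that $f\colon V\to M$ satisfies $\delta_Mf=k\ot f$ for a grouplike element $k$. Then $\Theta_Mf$ has the same property, so $\sigma_M\Theta_Mf=k_M^{-1}\Theta_Mf$. Therefore
\begin{equation}\label{eq:value}
\Theta_Mf=\zeta(k)\,(ka)_M\,f\,\theta_V .
\end{equation}
Taking $f=\eta\ot\id_V$ gives the first of the following formulas, and the second is dual:
\begin{equation}\label{eq:onfree}
\Theta_{P(V)}=\mathsf r_a\ot\theta_V,\qquad\Theta_{C(V)}=(\id\ot\zeta)\Delta\ot\theta_V .
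\end{equation}

\subsection{The ribbon condition}

\begin{proposition}\label{prop:dual}
If a twist $\Theta$ on $\cY$ has the triple $(\theta,a,\zeta)$, then $\Theta^\vee$ has the triple $\big(\omega\theta^\vee,(g_Ba)^{-1},(\alpha_B\zeta)^{-1}\big)$.
\end{proposition}

\begin{proof}
Let $(\theta',a',\zeta')$ be the triple of $\Theta^\vee$.

\emph{Step 1: the twist.} The morphism $h=\lambda\ot\id_V\colon C(V)\to I\ot V$ is a comodule map to a trivial comodule, so $h^*$ is coinvariant. Apply \eqref{eq:value} to $h^*$ and remove the duals. By Lemmas \ref{lem:free}(3) and \ref{lem:integral}, we get
\[
h\,\Theta^\vee_{C(V)}=\theta^\vee_{I\ot V}\,h\,a^{-1}_{C(V)}=t\,\theta^\vee_{I\ot V}\,h
\]
for a scalar $t\ne0$ which does not depend on $V$. By \eqref{eq:onfree}, the left-hand side is $\zeta'(g_B)\,\lambda\ot\theta'_V$. Since $\theta^\vee_{I\ot V}=\theta^\vee_I\ot\omega_V\theta^\vee_V$, the twists $\theta'$ and $\omega\theta^\vee$ differ by a scalar independent of $V$. Taking $V=\one$ shows that this scalar is $1$.

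\emph{Step 2: the grouplike element.} By Lemma \ref{lem:free}(3), $\lambda\colon P(\one)\to I$ is a comodule map if $I$ has the coaction $g_B^{-1}\ot\id$. So \eqref{eq:value} applies to $\lambda^*$ with $k=g_B$. Removing the duals and using \eqref{eq:onfree} gives
\begin{equation}\label{eq:scalar}
\lambda\,\mathsf r_{a'}=\zeta(g_B)\,\theta_{I^*}\,\lambda\,\mathsf l_{(g_Ba)^{-1}} .
\end{equation}
Precompose with $\mathsf r_{g_Ba}$. The right-hand side becomes a multiple of $\lambda\,\ad_{(g_Ba)^{-1}}$, and the left-hand side becomes $\lambda\,\mathsf r_{g_Baa'}$. Lemma \ref{lem:integral} now gives $g_Baa'=\eta$.

\emph{Step 3: the character.} The maps $\sigma_M$, $\theta_M$, $a_M$ and $\zeta_M$ are all compatible with reversal of arrows. The last three commute with each other, and $\sigma_M$ commutes with $\Theta_M$. So the reversal only exchanges the roles of $a$ and $\zeta$ in the triple of $\Theta$, and $\zeta'=(\alpha_B\zeta)^{-1}$ is dual to Step 2.
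\end{proof}

Propositions \ref{prop:twists} and \ref{prop:dual} together prove the main theorem.

\begin{theorem}\label{thm:ribbon}
Let $B$ be a Hopf algebra in a braided tensor category $\cA$. The formula $\Theta_M=\sigma_M^{-1}\theta_Ma_M\zeta_M$ is a bijection from the triples $(\theta,a,\zeta)$ with
\[
S^2=\theta_B\,\ad_a\,\ad_\zeta,\qquad a^2=g_B^{-1},\qquad \zeta^2=\alpha_B^{-1},\qquad \theta=\omega\,\theta^\vee
\]
to the ribbon structures on ${}^B_B\mathsf{YD}(\cA)$.\qed
\end{theorem}

\begin{remark}
For vector spaces, $\theta$ and $\omega$ are trivial and we recover \cite[Theorem 3]{KR}. In general, $\theta$ need not be a ribbon structure on $\cA$. The equation $\theta=\omega\theta^\vee$ is a form of the ribbon condition of Boyarchenko--Drinfeld \cite{BD} for the dualizing object $I^*$.
\end{remark}

\section{Nichols algebras and their braided Drinfeld doubles}\label{sec:Nichols}

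\subsection{Hopf algebras generated in degree one}

We say that $X$ \emph{generates} $\cA$ if every object is a subquotient of a sum of tensor products of copies of $X$ and $X^*$. The next result applies to every Nichols algebra which is an object of $\cA$.

\begin{corollary}\label{cor:graded}
Let $B=\bigoplus_{j=0}^\ell B_j$ be a graded Hopf algebra in $\cA$ with $B_0=\one$ and $B_\ell\neq0$, generated as an algebra by $X=B_1$. Then $I\cong B_\ell$, and the following hold.
\begin{enumerate}
\item Twists on $\cY$ correspond to twists $\theta$ on $\cA$ with $\theta_X=\id$. Ribbon structures correspond to those which also satisfy $\theta=\omega\theta^\vee$.
\item If $\theta_X=\id$, then $\omega_X\theta_X^\vee=\id$ and $\theta_{I^*}=\id$.
\item If $X$ generates $\cA$, then $\cY$ has at most one twist, and any twist is a ribbon structure.
\end{enumerate}
\end{corollary}

\begin{proof}
The projection $B\to B_\ell$ is a left integral and $I$ is simple, so $I\cong B_\ell$. Suppose a grouplike element $a$ has highest non-zero component $a_j$ with $j>0$. Then $a\ot a$ has the non-zero component $a_j\ot a_j$ in degree $2j$, whereas $\Delta a$ has none. So $a=\eta$, and dually $\varepsilon$ is the only character.

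Both $F=S^2$ and $F=\theta_B$ satisfy $F\mu=\mu(F\ot F)c^2_{B,B}$, and $S^2$ is the identity on $X$. Thus $S^2=\theta_B$ if and only if $\theta_X=\id$. This proves (1).

By Proposition \ref{prop:dual}, $\omega\theta^\vee$ also corresponds to a twist on $\cY$, so it is trivial on $X$. Equation \eqref{eq:scalar} gives $\theta_{I^*}=\id$. This proves (2).

The quotient of two twists is a monoidal automorphism of the identity functor. If it is trivial on a generating object, it is trivial. This gives uniqueness in (3), and hence also $\Theta^\vee=\Theta$.
\end{proof}

\subsection{Diagonal type}

From now on, $\Bbbk$ has characteristic zero. Let $\BB_\qs$ be a finite-dimensional Nichols algebra of diagonal type with matrix $\qs=(q_{ij})_{i,j\in\mI}$; see \cite{AA}. The labels $q_{ii}$ and $\widetilde q_{ij}=q_{ij}q_{ji}$ of its diagram are roots of unity. Only the diagram matters below, so we assume $q_{ij}=1$ for $i>j$. We regard $\qs$ as a bicharacter of $\mZ^r=\bigoplus_i\mZ\alpha_i$ and define
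\[
Q(x)=\qs(x,x),\qquad b(x,y)=\qs(x,y)\qs(y,x),\qquad\rho\Big(\sum_ix_i\alpha_i\Big)=\prod_iq_{ii}^{x_i}.
\]
Let $R$ be the radical of $b$. The top degree of $\BB_\qs$ is $\beta=\sum_\gamma(\ord Q(\gamma)-1)\gamma$, where $\gamma$ runs over the positive roots.

A \emph{realization} is a finite abelian group $G$ with a quadratic form and a homomorphism $p\colon\mZ^r\to G$ preserving the quadratic forms. We keep the letters $Q$ and $b$ on $G$, and put $g_i=p(\alpha_i)$. The \emph{standard realizations} are the groups $\mZ_M^r$, where $q_{ij}^M=1$ for all $i,j$.

The pair $(G,Q)$ defines a pointed braided category $\cA$ with monodromy $b$, and maps of quadratic forms lift to braided tensor functors \cite[Section 8.4]{EGNO}. Since $p$ factors through a standard realization, the Nichols algebra $B$ of $X=\bigoplus_i\Bbbk_{g_i}$ is the image of $\BB_\qs$ under such a functor. Hence $B$ is finite-dimensional with top component $\Bbbk_{p(\beta)}$.

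We write $\cY_G={}^B_B\mathsf{YD}(\cA)$ and call the realization \emph{modular} if $\cY_G$ is modular. If $Q$ comes from a bicharacter of $G$, then $\cY_G$ is the module category of the braided Drinfeld double, which is a Hopf algebra \cite[Proposition 3.13]{LS}.

\begin{theorem}\label{thm:diagonal}
Let $G$ be a realization of $\BB_\qs$.
\begin{enumerate}
\item Twists on $\cY_G$ correspond to characters $\chi$ of $G$ with $\chi(g_i)=q_{ii}$ for all $i$. The ribbon structures are those with $\chi^2\,b(p(\beta),-)=1$.
\item The realization is modular if and only if $b$ is non-degenerate on $G$ and some $h\in G$ satisfies $2h=p(\beta)$ and $b(h,g_i)=q_{ii}^{-1}$ for all $i$.
\item Suppose that the $g_i$ generate $G$, and let $L=\ker p$. Then $\cY_G$ has a ribbon structure if and only if $\rho(L)=1$, and this structure is unique. It is modular if and only if moreover $L=R$.
\end{enumerate}
\end{theorem}

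\begin{proof}
The twists on $\cA$ are the functions $\theta=Q\chi^{-1}$ for characters $\chi$ of $G$. We have $\theta^\vee=Q\chi$ and $\omega=b(p(\beta),-)$. So (1) is Corollary \ref{cor:graded}(1). For (2), use Theorem \ref{thm:Shimizu} and write $\chi=b(h,-)^{-1}$. In (3), a character $\chi$ as in (1) exists exactly when $\rho(L)=1$, and the radical of $G$ is $R/L$. Now apply Corollary \ref{cor:graded}(3) and Theorem \ref{thm:Shimizu}.
\end{proof}

\begin{corollary}\label{cor:standard}
For every standard realization, $\cY_G$ has exactly one ribbon structure. On $\mZ^r$ we have
\begin{equation}\label{eq:identities}
\rho^2\,b(\beta,-)=1,\qquad Q(\beta)\rho(\beta)=1 .
\end{equation}
\end{corollary}

\begin{proof}
The character $\rho$ is trivial on $M\mZ^r$, so Theorem \ref{thm:diagonal}(3) applies. The two identities are Corollary \ref{cor:graded}(2) for $\theta=Q\rho^{-1}$.
\end{proof}

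\subsection{The smallest modular realizations}

On $R$, the form $Q$ is a character with $Q(x)^2=b(x,x)=1$, and $\rho^2=1$ by \eqref{eq:identities}. Let $R_0$ be the kernel of $(Q,\rho)\colon R\to\{\pm1\}^2$, and put $\nu=[R:R_0]$.

\begin{theorem}\label{thm:smallest}
Let $\BB_\qs$ be a finite-dimensional Nichols algebra of diagonal type.
\begin{enumerate}
\item The smallest order of a modular realization is $\nu^2[\mZ^r:R]$.
\item A modular realization generated by the $g_i$ exists if and only if $\nu=1$. In that case the only one is $\mZ^r/R$.
\item There is a modular realization whose quadratic form comes from a bicharacter.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is a restatement of Theorem \ref{thm:diagonal}(3).

For the lower bound in (1), let $G$ be modular and $L=\ker p$. Then $L\subseteq R$ and $Q(L)=1$, and $\rho(L)=1$ by Theorem \ref{thm:diagonal}(1). Hence $L\subseteq R_0$. The subgroup $p(R)$ is orthogonal to $p(\mZ^r)$, so non-degeneracy gives
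\[
|G|\ge[\mZ^r:L]\,[R:L]\ge\nu^2[\mZ^r:R].
\]

For the upper bound, note that $Q$ and $\rho$ descend to $G_0=\mZ^r/R_0$. We first construct a quadratic group $G_1\supseteq G_0$ with radical $K=\ker(\rho|_R)/R_0$ and $[G_1:G_0]\,|K|=\nu$, together with an element $h\in G_1$ such that
\[
2h=\beta,\qquad b(h,-)|_{G_0}=\rho^{-1}.
\]

\emph{Case 1: $\rho(R)=1$.} Take $G_1=G_0$. As $\rho$ is trivial on the radical, there is an $h$ with $b(h,-)=\rho^{-1}$. By \eqref{eq:identities}, the element $y=2h-\beta$ lies in the radical. Hence $Q(2h)=b(2h,h)=b(\beta,h)=\rho(\beta)^{-1}$, and
\[
Q(y)=Q(2h)\,Q(\beta)\,b(2h,\beta)^{-1}=Q(\beta)\rho(\beta)=1 .
\]
Since also $\rho(y)=1$, we conclude that $y=0$.

\emph{Case 2: $\rho(R)\neq1$.} Choose $z\in\Bbbk$ with $z^4=\rho(\beta)^{-1}$. Extend $Q$ to $G_0\oplus\mZ h$ by
\[
Q(x+jh)=Q(x)\rho(x)^{-j}z^{j^2}.
\]
For $y=2h-\beta$ and $x\in G_0$, the identities \eqref{eq:identities} give
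\[
b(y,x)=\rho(x)^{-2}b(\beta,x)^{-1}=1,\qquad b(y,h)=z^4\rho(\beta)=1,\qquad Q(y)=Q(\beta)\rho(\beta)^2z^4=1 .
\]
So $Q$ descends to $G_1=(G_0\oplus\mZ h)/\mZ y$, which contains $G_0$ with index $2$. An element of $R$ on which $\rho=-1$ pairs non-trivially with every element of $G_1\setminus G_0$. Thus the radical of $G_1$ lies in $G_0$, and so it equals $K$.

If $K=0$, put $G=G_1$. Otherwise $K=\{0,f\}$ with $Q(f)=-1$. We have $f\notin2G_1$, because $f=2x$ would give $Q(f)=b(f,x)=1$. Hence $G_1=G_2\oplus K$ with $G_2$ non-degenerate. Put $G=G_2\oplus\mZ_2^2$, with $Q(i,j)=(-1)^{ij}$ on $\mZ_2^2$, and embed $G_1$ by $f\mapsto(1,1)$.

In either case $G$ is non-degenerate of order $\nu|G_0|=\nu^2[\mZ^r:R]$. It is modular by Theorem \ref{thm:diagonal}(2). This proves (1).

For (3), let $\Gamma=\mZ^r+\mZ\frac\beta2\subset\mathbb Q^r$. Extend $\qs$ and $\rho$ to a bicharacter and a character of $\Gamma$ with values in the roots of unity. The identity $\rho^2b(\beta,-)=1$ persists on $\Gamma$, since its value at $\beta/2$ is $\rho(\beta)Q(\beta)$. Choose a finite quotient $A=\Gamma/M\Gamma$ to which $\qs$ and $\rho$ descend, and set
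\[
G=A\times\widehat A,\qquad Q(x,\psi)=\psi(x),\qquad p(x)=\big(x,\qs(x,-)\big).
\]
This is a non-degenerate realization defined by a bicharacter. The character
\[
\chi(x,\psi)=\rho(x)\,\qs(x,\beta/2)\,\psi(\beta/2)^{-1}
\]
satisfies $\chi(g_i)=q_{ii}$, and $\chi^2b(p(\beta),-)$ sends $(x,\psi)$ to $\rho(x)^2b(\beta,x)=1$. Now Theorem \ref{thm:diagonal}(1) applies.
\end{proof}

\begin{example}
Let $r=1$ and $M=\ord q_{11}$. For odd $M$ we have $R=M\mZ$ and $\nu=1$. For even $M$ we have $R=\frac M2\mZ$ and $\nu=2$. The smallest modular doubles thus have Frobenius--Perron dimension $M^3$ and $2M^3$, respectively. These are the dimensions of the small quantum group of $\mathfrak{sl}_2$ and of the quasi-Hopf algebra of \cite{CGR}. The value $\nu=4$ occurs for two unconnected vertices labelled $-1$ and $\sqrt{-1}$.
\end{example}

\section{Quantum groups of super type}\label{sec:super}

\subsection{Setup}

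Let $q$ be a root of unity of order $N>2$. Fix signs $s_1,\dots,s_k$, of which $m\ge1$ are positive and $n\geq1$ are negative, and put $d=m-n$. On $\mZ^k=\bigoplus_a\mZ\epsilon_a$ define
\[
(x,y)=\sum_as_ax_ay_a,\qquad|x|=\sum_{s_a=-1}x_a,\qquad \mathrm{ht}(x)=\sum_a\frac{d_a+d_{a+1}-1}{2}\,x_a,
\]
where $d_a=s_a+\dots+s_k$ and $d_{k+1}=0$. The coefficients of $\mathrm{ht}$ are integers. For $\bs=\sum_as_a\epsilon_a$ we have
\begin{equation}\label{eq:s}
(\bs,\bs)=d,\qquad|\bs|=-n,\qquad \mathrm{ht}(\bs)=d(d-1)/2 .
\end{equation}
The last sum telescopes because $s_a=d_a-d_{a+1}$.

In all types, $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<k$, and $\mZ^r$ stands for the lattice spanned by the simple roots. We have $\mathrm{ht}(\alpha_i)=(\alpha_i,\alpha_i)/2$ for $i<k$.

\subsection{Type Super A}

Let $\qs$ be of type $\mathbf A_r(q|\mJ)$ with $\mJ\neq\varnothing$, as in \cite[Definition 3.8]{LS}. Put $k=r+1$ and $s_k=1$, and let $s_i=-s_{i+1}$ exactly when $i\in\mJ$. The diagram then has the labels
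\[
q_{ii}=-1\ \ (i\in\mJ),\qquad q_{ii}=q^{s_i}\ \ (i\notin\mJ),\qquad\widetilde q_{i,i+1}=q^{-s_{i+1}} .
\]
On the root lattice $\{x\mid\sum_ax_a=0\}$ we therefore have
\begin{equation}\label{eq:forms}
Q(x)=(-1)^{|x|}q^{(x,x)/2},\qquad b(x,y)=q^{(x,y)},\qquad\rho(x)=(-1)^{|x|}q^{\mathrm{ht}(x)} .
\end{equation}
For even $N$, the category of $\uq$-modules is $\cY_G$ for the standard realization $G=\mZ_N^r$.

\begin{theorem}\label{thm:superA}
Let $e=\gcd(d,N)$.
\begin{enumerate}
\item For even $N$, the category of $\uq$-modules has exactly one ribbon structure. It is modular if and only if $e=1$.
\item We have $[\mZ^r:R]=N^r/e$ and $\nu\le2$. Moreover, $\nu=1$ if and only if $N$ is even and one of the following holds:
\begin{enumerate}
\item $d$ is odd;
\item $m$ and $n$ are even and $v_2(d)>v_2(N)$;
\item $m$ and $n$ are odd and $v_2(d)=v_2(N)$.
\end{enumerate}
If $\nu=1$, then $\mZ^r/R$ is the unique modular realization generated by the $g_i$. If $\nu=2$, there is none, and the smallest modular realization has order $4N^r/e$.
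\end{enumerate}
\end{theorem}

\begin{proof}
Since $b(x,\alpha_i)=q^{s_ix_i-s_{i+1}x_{i+1}}$, an element $x$ of the root lattice lies in $R$ if and only if $x\equiv t\bs\pmod N$ for some $t$. The condition $\sum_ax_a=0$ forces $dt\equiv0\pmod N$. Put $N'=N/e$ and $d'=d/e$. Then $R/N\mZ^r$ is cyclic of order $e$, generated by
\[
w=N'\bs-Nd'\epsilon_k .
\]
This gives the index of $R$. Part (1) follows from Corollary \ref{cor:standard} and Theorem \ref{thm:diagonal}(3).

Let $N$ be odd. By \eqref{eq:forms}, the values of $Q/\rho$ are $N$-th roots of unity. On $R$ they are also signs, so $Q=\rho$ on $R$. For $j\in\mJ$ we have $N\alpha_j\in R$ and $Q(N\alpha_j)=-1$. Hence $\nu=2$.

Let $N$ be even. Then $Q$ and $\rho$ are trivial on $N\mZ^r$, so $\nu\le2$. Using \eqref{eq:s} and $N'd=Nd'$, we compute
\[
|w|=-N'n,\qquad(w,w)=-NN'd'+N^2d'^2,\qquad \mathrm{ht}(w)\equiv\tfrac N2\,d'(d-1)\pmod N .
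\]
As $q^{N/2}=-1$, it follows that
\[
Q(w)=(-1)^{N'(n+d')},\qquad\rho(w)=(-1)^{N'n+d'(d-1)} .
\]
The four possible cases are listed below.
\[
\begin{array}{c|c|c|c|c}
 & N' & d' & Q(w) & \rho(w)\\\hline
v_2(d)=0 & \text{even} & \text{odd} & 1 & 1\\
0<v_2(d)<v_2(N) & \text{even} & \text{odd} & 1 & -1\\
v_2(d)=v_2(N) & \text{odd} & \text{odd} & (-1)^{n+1} & (-1)^{n+1}\\
v_2(d)>v_2(N) & \text{odd} & \text{even} & (-1)^n & (-1)^n
\end{array}
\]
In the last two rows, $m\equiv n\pmod2$. This determines $\nu$, and Theorem \ref{thm:smallest} completes the proof.
\end{proof}

\begin{example}
Let $N$ be even.
\begin{enumerate}
\item We have $\dim\BB_\qs=2^{mn}N^{\binom m2+\binom n2}$. By Theorem \ref{thm:Shimizu}, the category of $\uq$-modules has Frobenius--Perron dimension $N^{r(r+2)}(2/N)^{2mn}$. So for fixed $r$ and $N$, the modular categories with different values of $|d|$ are inequivalent. The first case with $|d|>1$ is $\mathfrak{sl}(4|1)$ with $3\nmid N$.
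\item If $m=n$ is even, then $R=N\mZ^r+\mZ\bs$, and $\alpha_r$ has coefficient $-1$ in $\bs$. Thus $\mZ^r/R\cong\mZ_N^{r-1}$, with quadratic form given by the bicharacter $(q_{ij})_{i,j<r}$. We obtain factorizable ribbon Hopf algebras of type $\mathfrak{psl}(n|n)$ and odd rank $2n-1$.
\item If $0<v_2(d)<v_2(N)$, for instance for $\mathfrak{sl}(3|1)$ with $4\mid N$, then $G=\mZ^r/R$ is a realization. The category $\cY_G$ is non-degenerate but has no pivotal structure.
\end{enumerate}
\end{example}

\subsection{Comparison with the earlier classification}

Theorem \ref{thm:superA}(1) contradicts the necessity of the condition ``$r$ even and $\mJ=\mI$'' in \cite[Theorem 5.8]{LS}. The smallest counterexample is $\mathbf A_2(q|\{1\})$, where
\[
q_{11}=-1,\qquad q_{22}=q,\qquad\widetilde q_{12}=q^{-1},\qquad\beta=2\alpha_1+N\alpha_2 .
\]
The exponents of $b$ form a matrix of determinant $-1$, so $b$ is non-degenerate on $\mZ_N^2$. The element $h=g_1+\frac N2g_2$ satisfies $2h=p(\beta)$, $b(h,g_1)=-1$ and $b(h,g_2)=q^{-1}$. Hence the double is modular. As an independent check, this diagram is a reflection of $\mathbf A_2(q|\mI)$, and reflections induce braided equivalences of Yetter--Drinfeld categories \cite{BLS}.

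The discrepancy arises in the proof of \cite[Proposition 4.14]{LS}. In the notation used there, $q_{ij}=q^{u_{ij}}$, and the distinguished grouplike element of the bosonization $H$ is $g_H=\gamma_{\mathbf i_\ell}=\kappa_{\mathbf u^t\mathbf i_\ell}$. The equation $\kappa_{\mathbf a}^2=g_H$ is translated there as $2\mathbf a=\mathbf i_\ell$, but it should read $2\mathbf a=\mathbf u^t\mathbf i_\ell$. With this change, the resulting condition becomes
\[
(\mathbf u+\mathbf u^t)\,\mathbf i_\ell\equiv-2\mathbf u_\Delta\pmod N .
\]
This is the first identity in \eqref{eq:identities}, so it always holds.

The only remaining requirement for the ordinary double of $H$ to be ribbon is that $\mathbf i_\ell$ have even entries. Since $\beta\equiv\sum_ii(r+1-i)\alpha_i\pmod2$, this happens exactly when $r$ is even, for any $\mJ$. This replaces the criterion in \cite[Theorem 4.16]{LS}. For $\mJ=\mI$ and even $r$ one has $\mathbf i_\ell=0$, so the results of \cite{LS} on these quantum groups are unaffected.

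\subsection{Types Super B and Super D}

Let $k=r\ge2$. The orthosymplectic diagrams of \cite[Section 5]{AA} arise as follows.
\begin{itemize}
\item In type Super B, $q^4\neq1$, $\alpha_r=\epsilon_r$, and $Q(x)=(-1)^{|x|}q^{(x,x)}$.
\item In type Super D, $\alpha_r=\epsilon_{r-1}+\epsilon_r$ if $s_r=1$, and $\alpha_r=2\epsilon_r$ if $s_r=-1$. The root lattice is $\{x\mid\sum_ax_a\text{ is even}\}$, and $Q$ is given by \eqref{eq:forms}.
\end{itemize}

\begin{proposition}
In type Super B, $\nu=2$. In type Super D, $\nu=1$ in the following two cases, and $\nu=2$ otherwise:
\begin{enumerate}
\item $N\equiv2\pmod4$ and $r\not\equiv2\pmod4$;
\item $4\mid N$, $8\mid Nr$, and $d\equiv0,1\pmod4$.
\end{enumerate}
\end{proposition}

\begin{proof}
In type Super B, $R=M\mZ^r$ for $M=\ord q^2$. We have $\rho(M\alpha_i)=q_{ii}^M$ and $Q(M\alpha_i)=q_{ii}^{M^2}$, so $Q=\rho^M$ on $R$. It remains to see that $\rho(R)\ne1$. For odd $M$, use a vertex labelled $-1$. For even $M$, we have $q^M=-1$ and $q_{rr}\in\{q,-q^{-1}\}$, so $q_{rr}^M=-1$.

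In type Super D, $\mathrm{ht}(\alpha_r)=(\alpha_r,\alpha_r)/2$, so all of \eqref{eq:forms} holds. For odd $N$, we get $\nu=2$ as in type Super A. Let $N$ be even. Then $R$ is generated by the vectors $N\epsilon_a$, on which $Q$ and $\rho$ are trivial, and by $w=\frac N2\bs$ if this vector lies in the root lattice, that is, if $4\mid Nr$. In that case, \eqref{eq:s} and $r=2n+d$ give
\[
Q(w)=(-1)^{Nr/4},\qquad\rho(w)=(-1)^{nN/2+d(d-1)/2}.
\]
If $N\equiv2\pmod4$ and $r$ is even, both signs equal $(-1)^{r/2}$. If $4\mid N$, then $\rho(w)=(-1)^{d(d-1)/2}$. The claim follows.
\end{proof}

\end{document}
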